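\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amssymb,amsmath,enumerate}
\usepackage[all]{xy}

\numberwithin{equation}{subsection}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{nada}[theorem]{}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\Cat}{\mathbf{Cat}}
\newcommand{\Nat}{\mathbf{Nat}}
\newcommand{\Ch}{\mathbf{C}_{\ge 0}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Tot}{\mathrm{Tot}\,}
\newcommand{\lra}{\longrightarrow}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[A direct approach to Cartan-Eilenberg categories]
{A direct approach to Cartan-Eilenberg categories and acyclic models}
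\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of the principal results of Guill\'en, Navarro,
Pascual and Roig on Cartan-Eilenberg categories. The Cartan-Eilenberg
structure associated to a cotriple is obtained from an explicit formula
for the liftings, with no theory of idempotent functors. The general
acyclic models theorem is obtained from one cokernel and one pushout.
Its proof involves no resolution and no double complex, and shows that
the hypotheses of summability and adaptability can be removed. We also
include a brief proof of the equivalence between cofibrant objects and
the localised category.
\end{abstract}

\maketitle
\tableofcontents

The method of acyclic models goes back to S. Eilenberg and S. Mac Lane
\cite{EM}. M. Barr and J. Beck expressed it in terms of a cotriple
\cite{BB}, and Barr later replaced homotopy classes of maps by morphisms
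in a category of fractions \cite{B1}, \cite{B2}. Monoidal versions can be
found in \cite{GNPR1}, and a unified treatment of the classical versions
in \cite{Gu}.

F. Guill\'en, V. Navarro, P. Pascual and A. Roig \cite{GNPR} placed the
method inside a general form of homotopical algebra. They consider a
category $\C$ with a class $\Sc$ of strong equivalences and a class $\W$
of weak equivalences. An object is cofibrant if, once $\Sc$ is inverted,
maps out of it lift uniquely along $\W$, and $\C$ is a Cartan-Eilenberg
category if every object has a cofibrant model. This happens exactly when
$$
j:\C_{cof}[\Sc^{-1},\C]\lra \C[\W^{-1}] \eqno{(0.1)}
$$
is an equivalence of categories (\cite{GNPR}, Theorem 2.3.2). The theorem
singled out in the introduction of their paper states that an additive
cotriple defines such a structure on chain complexes, with the standard
construction as cofibrant replacement (\emph{op.\ cit.}, Theorem 6.1.5).
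From it they deduce their acyclic models theorem (\emph{op.\ cit.},
Theorem 6.2.16). We prove these three results, in their full generality,
as Theorems \ref{equivalence}, \ref{cotriple} and \ref{acyclic}. The last
two are our main concern, and none of the three proofs depends on the
other two theorems.

In \cite{GNPR} the cotriple theorem comes at the end of a chain of general
results: the comparison of morphisms in the two localisations, a formal
Whitehead theorem, the description of Cartan-Eilenberg categories by
coidempotent functors, and two results on resolvent functors
(\emph{op.\ cit.}, 2.2.3, 2.2.5, 2.4.1, 2.4.2, 2.5.3, 2.5.4). We replace
this chain by a formula. Suppose that a functor $R$ turns weak
equivalences into strong ones, and that $e:R\Rightarrow\id$ is a strong
equivalence at one object $M$. Then the unique lifting of $f:M\lra X$
along a weak equivalence $w:Y\lra X$ is
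$$
e_Y\circ R(w)^{-1}\circ R(f)\circ e_M^{-1}. \eqno{(0.2)}
$$
The verification takes two lines, and $R$ need not be idempotent. What is
left of the cotriple theorem is a pair of explicit contractions and three
applications of the summability axiom.

For the acyclic models theorem the argument changes completely. The proofs
in \cite{B1} and \cite{GNPR1} pass through the standard construction. The
one in \cite{GNPR} uses the cotriple theorem, a second localised category
of functors defined on the models, and a restriction theorem comparing the
two localisations. We use none of these. A transformation given on the
models is extended by force, by mapping its target to a pushout. This map
is an isomorphism on the models, hence a weak equivalence, and the
definition of cofibrant object brings the extension back to the original
target. We have not found this proof in the literature.

Several ingredients are classical. Composites such as (0.2) occur in
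Barr's construction of extensions and, in dual form, in the theory of
localisation functors (see \cite{K}, 2.4 and 2.5); our point is that the
formula alone gives both existence and uniqueness. The two contractions
are the usual extra degeneracies (see \cite{GNPR1}, 4.2). M. Hogancamp
(\cite{H}, 3.3) observed that they need no coassociativity and, working up
to homotopy, applied them to the terms of the standard construction as we
do. As for (0.1), the proofs in \cite{GNPR} and in Deligne's notes
(\cite{V}, Proposition 2.6.1, for the key lemma) are already short. Ours
keeps their idea of factoring a representable functor through the
localisation, and the gain is modest: it needs neither hammocks nor the
comparison of natural transformations before and after localising.

\section{Cofibrant objects}

In this section we fix the terminology, which is that of \cite{GNPR}, and
we prove the equivalence (0.1) and the lifting formula (0.2).

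\subsection{Categories of fractions}

\begin{nada}\label{fractions}
Our classes of morphisms contain the isomorphisms and are closed under
composition. For such a class $\Sc$ in a category $\C$, we write
$\C[\Sc^{-1}]$ for the category of fractions \cite{GZ}, formed in a larger
universe if necessary. It has the same objects as $\C$, and we keep the
name of a morphism of $\C$ for its image. We use only the following two
facts, which are immediate from the construction.
\begin{enumerate}[(a)]
\item A functor on $\C$ which inverts $\Sc$ factors uniquely through
$\C[\Sc^{-1}]$.
\item Every morphism of $\C[\Sc^{-1}]$ is a composite of morphisms of $\C$
and inverses of morphisms of $\Sc$.
\end{enumerate}
The morphisms of $\C$ which become invertible in $\C[\Sc^{-1}]$ form the
\emph{saturation} $\overline{\Sc}$, and $\Sc$ is \emph{saturated} if
$\Sc=\overline{\Sc}$.
\end{nada}

\begin{nada}\label{descent}
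By (a), an endofunctor of $\C$ which preserves $\Sc$ induces an
endofunctor of $\C[\Sc^{-1}]$. A natural transformation between two such
endofunctors remains natural on $\C[\Sc^{-1}]$. This follows from (b),
since naturality with respect to a morphism passes to inverses and to
composites.
\end{nada}

\subsection{Cartan-Eilenberg categories}

Let $(\C,\Sc,\W)$ be a \emph{category with strong and weak equivalences},
that is, $\Sc\subset\overline{\W}$. We denote by $[X,Y]$ the set of
morphisms from $X$ to $Y$ in $\C[\Sc^{-1}]$, and by
$\gamma:\C[\Sc^{-1}]\lra\C[\W^{-1}]$ the canonical functor.

\begin{definition}
An object $M$ is \emph{cofibrant} if $w_*:[M,Y]\lra[M,X]$ is bijective for
every $w:Y\lra X$ in $\W$. A \emph{cofibrant left model} of $X$ is an
element $g\in[M,X]$ with $M$ cofibrant and $\gamma(g)$ invertible. If all
objects have one, $(\C,\Sc,\W)$ is a \emph{left Cartan-Eilenberg
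category}.

A \emph{left resolvent functor} is a functor $R:\C\lra\C$ with a natural
transformation $e:R\Rightarrow\id$ such that, for all $X$, the object $RX$
is cofibrant and $e_X\in\overline{\W}$.
\end{definition}

Let $\C_{cof}[\Sc^{-1},\C]$ be the full subcategory of $\C[\Sc^{-1}]$ on
the cofibrant objects, and let $j$ be the restriction of $\gamma$ to it.

\begin{theorem}\label{equivalence}
The triple $(\C,\Sc,\W)$ is a left Cartan-Eilenberg category if and only
if $j:\C_{cof}[\Sc^{-1},\C]\lra\C[\W^{-1}]$ is an equivalence of
categories.
\end{theorem}

\begin{proof}
Let $M$ be cofibrant. We claim that
$\gamma:[M,X]\lra\C[\W^{-1}](M,X)$ is bijective for all $X$.

The functor $[M,-]$ inverts $\W$, so by \ref{fractions}(a) it has the form
$F\gamma$. Then $g=F(\gamma g)(\id_M)$ for every $g\in[M,X]$, which gives
injectivity. The morphisms $\gamma(f)$ with source $M$ include $\id_M$ and
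are stable under composition on the left with morphisms of $\C$. They are
also stable under composition with $w^{-1}$, for $w\in\W$, because
$w^{-1}\gamma(f)=\gamma(g)$ when $wg=f$. This gives surjectivity, by
\ref{fractions}(b).

By the claim, $j$ is always fully faithful, and the isomorphisms from
cofibrant objects to $X$ in $\C[\W^{-1}]$ are precisely the images of the
cofibrant left models of $X$. So $j$ is essentially surjective if and only
if every object has such a model.
\end{proof}

\subsection{The lifting formula}

\begin{lemma}\label{formula}
Let $R:\C\lra\C$ be a functor which sends both $\Sc$ and $\W$ into $\Sc$,
and let $e:R\Rightarrow\id$ be a natural transformation. Every object $M$
with $e_M\in\Sc$ is cofibrant.
\end{lemma}

\begin{proof}
By \ref{descent}, $R$ and $e$ are defined on $\C[\Sc^{-1}]$. Given
$w:Y\lra X$ in $\W$, define $\ell:[M,X]\lra[M,Y]$ by
$$
\ell(f)=e_Y\circ R(w)^{-1}\circ R(f)\circ e_M^{-1}.
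$$
For $f\in[M,X]$ and $g\in[M,Y]$, the naturality of $e$ yields
$$
w\circ\ell(f)=e_X\circ R(f)\circ e_M^{-1}=f,\qquad
\ell(w\circ g)=e_Y\circ R(g)\circ e_M^{-1}=g .
$$
Hence $\ell$ is the inverse of $w_*$.
\end{proof}

\section{The Cartan-Eilenberg structure associated to a cotriple}

In this section we apply Lemma \ref{formula} to the standard construction.
Throughout, $\A$ is an additive category and $\Ch(\A)$ is its category of
non-negative chain complexes. Objects of $\A$ are regarded as complexes
concentrated in degree $0$.

\subsection{Summable classes and the standard construction}

\begin{definition}\label{summable}
A class $\Sc$ of morphisms of $\Ch(\A)$ is \emph{summable} if
\begin{enumerate}[(i)]
\item it is saturated;
\item it contains the homotopy equivalences; and
\item it contains $\Tot f$ whenever $f$ is a morphism of first quadrant
double complexes with $f_{*q}\in\Sc$ for all $q\ge0$.
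\end{enumerate}
\end{definition}

Our double complexes have commuting differentials, and the differential of
$\Tot$ is $d'+(-1)^pd''$ in bidegree $(p,q)$. The signs $(-1)^{pq}$
identify the total complex of a double complex with that of its transpose.
Therefore (iii) also applies when $f_{p*}\in\Sc$ for all $p\ge0$.

\begin{nada}\label{standard}
Let $(G,\eps,\delta)$ be an additive cotriple on $\A$. Thus $G:\A\lra\A$
is an additive functor, and $\eps:G\Rightarrow\id$ and
$\delta:G\Rightarrow G^2$ satisfy
$$
G\eps\circ\delta=\id_G=\eps G\circ\delta .
$$
Coassociativity will not be used. For $n\ge0$ put
$$
d_n=\sum_{i=0}^n(-1)^i\,G^i\eps G^{n-i}:G^{n+1}\Rightarrow G^n ,
$$
and let $d_{-1}=0$. Separating the first or the last term, we find
\begin{equation}\label{recursion}
d_n=\eps G^n-Gd_{n-1}=d_{n-1}G+(-1)^nG^n\eps .
\end{equation}
For $K$ in $\Ch(\A)$, the \emph{standard construction} $BK$ is the total
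complex of the double complex $(G^{p+1}K_q)_{p,q\ge0}$, whose
differentials are the $d_p$, $p\ge1$, and those induced by $K$. The map
$d_0=\eps$ defines a natural augmentation $e_K:BK\lra K$. It is the total
morphism of the maps $e_{K_q}:B(K_q)\lra K_q$, where $K$ is viewed as a
double complex concentrated in $p=0$.
\end{nada}

\begin{lemma}\label{contractions}
Let $Y$ be an object of $\A$. Then,
\begin{enumerate}[(1)]
\item $G(e_Y):GBY\lra GY$ is a homotopy equivalence; and
\item if $\eps_Y$ has a section $\theta:Y\lra GY$, then $e_Y:BY\lra Y$ is
a homotopy equivalence.
\end{enumerate}
\end{lemma}

\begin{proof}
It suffices to contract the augmented complexes. For $n\ge0$ put
$h_n=\delta_{G^nY}$ and, in case (2), $k_n=(-1)^nG^n\theta$; let
$h_{-1}=0$ and $k_{-1}=0$. The first expression in \eqref{recursion} and
the naturality of $\delta$ give
$$
Gd_n\circ h_n=(G\eps\circ\delta)_{G^nY}-G^2d_{n-1}\circ\delta_{G^nY}
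=\id-h_{n-1}\circ Gd_{n-1}.
$$
The second expression and the naturality of $d_{n-1}$ give
$$
d_n\circ k_n=G^n(\eps_Y\theta)+(-1)^n(d_{n-1})_{GY}\circ G^n\theta
=\id-k_{n-1}\circ d_{n-1}.
$$
So $h$ and $k$ are the required contractions.
\end{proof}

\subsection{The cotriple theorem}

\begin{theorem}\label{cotriple}
Let $(G,\eps,\delta)$ be an additive cotriple on an additive category
$\A$, and $\Sc$ a summable class in $\Ch(\A)$ with $G(\Sc)\subset\Sc$. Put
$\W=G^{-1}(\Sc)$. Then,
\begin{enumerate}[(1)]
\item $(B,e)$ is a left resolvent functor for $(\Ch(\A),\Sc,\W)$;
\item $(\Ch(\A),\Sc,\W)$ is a left Cartan-Eilenberg category;
\item a complex $K$ is cofibrant if and only if $e_K\in\Sc$; and
\item a complex $K$ is cofibrant if each $\eps_{K_q}:GK_q\lra K_q$ has a
section.
\end{enumerate}
\end{theorem}

\begin{proof}
If $w\in\W$, then $G^{p+1}w\in\Sc$ for all $p\ge0$, so $Bw\in\Sc$ by
summability. As $\Sc\subset\W$, Lemma \ref{formula} applies: $K$ is
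cofibrant whenever $e_K\in\Sc$.

If each $\eps_{K_q}$ has a section, then each $e_{K_q}$ is in $\Sc$, by
Lemma \ref{contractions}(2). So $e_K\in\Sc$ by summability, which proves
(4).

Now let $K$ be arbitrary. Since $G$ is additive, $(BK)_n\cong GZ_n$, with
$Z_n=\bigoplus_{p+q=n}G^pK_q$, and $\delta_{Z_n}$ is a section of
$\eps_{GZ_n}$. Hence $BK$ is cofibrant, by (4). Moreover $G(e_K)$ is, up
to isomorphism, the total morphism of the maps $G(e_{K_q})$. By Lemma
\ref{contractions}(1) and summability it is in $\Sc$, that is,
$e_K\in\W$. This proves (1), and therefore (2).

Finally, let $K$ be cofibrant. As $e_K\in\W$, there is $s\in[K,BK]$ with
$e_Ks=\id_K$. Then $e_K\circ se_K=e_K$, and $se_K=\id_{BK}$ because $BK$
is cofibrant. Thus $e_K\in\overline{\Sc}=\Sc$, which completes (3).
\end{proof}

\begin{remark}
Parts (1) to (3) are Theorem 6.1.5 of \cite{GNPR}. Replacing $\A$ by a
functor category $\Cat(\X,\A)$ gives their Theorem 6.2.3. Part (4) is their
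Proposition 6.1.6(3), which they deduce from the theorem. By proving it
first we avoid any analysis of the iterated construction $BBK$.
\end{remark}

\section{Acyclic models}

In this section we prove the acyclic models theorem from the definition of
cofibrant object. The only earlier facts that we use are \ref{fractions}
and \ref{descent}.

We fix an abelian category $\A$ and a category $\X$ with a cotriple
$(G,\eps,\delta)$. The \emph{models} are the objects $GX$, and $\M$ denotes
the full subcategory of $\X$ which they span. For every model $Y$ the
morphism $\eps_Y:GY\lra Y$ lies in $\M$ and has a section, given by
$\delta$. Nothing else about $\delta$ will be needed.

\subsection{Transformations in degree zero}

For a non-negative complex $K$, let $\tau_K:K\lra H_0K$ be the natural
augmentation.

\begin{lemma}\label{degreezero}
Let $\B$ be an abelian category, and $\Sc$ a class of morphisms of
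$\Ch(\B)$ which induce isomorphisms on $H_0$. For every complex $K$ and
every object $F$ of $\B$, the map $H_0:[K,F]\lra\B(H_0K,F)$ is bijective.
\end{lemma}

\begin{proof}
The functor $H_0$ and the transformation $\tau$ pass to the localisation,
by \ref{fractions}(a) and \ref{descent}. Since $\tau_F$ is the identity,
naturality gives $f=H_0(f)\circ\tau_K$ for $f\in[K,F]$. Conversely,
$H_0(\psi\circ\tau_K)=\psi$ for $\psi:H_0K\lra F$ in $\B$.
\end{proof}

The next lemma is the core of the proof.

\begin{lemma}\label{pushout}
Let $E,F:\X\lra\A$ be functors. Suppose that
$$
q_*:\Nat(E,F)\lra\Nat(E,Q)
$$
is bijective for every natural transformation $q:F\lra Q$ which is
invertible on the models. Then the restriction
$\Nat(E,F)\lra\Nat(E_{|\M},F_{|\M})$ is bijective.
\end{lemma}

\begin{proof}
Recall that cokernels and pushouts in $\Cat(\X,\A)$ are computed
point-wise.

If $\psi:E\lra F$ vanishes on the models, its cokernel $q:F\lra Q$ is
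invertible on the models. Since $q\psi=0$, we get $\psi=0$. So the
restriction is injective.

Let $\phi:E_{|\M}\lra F_{|\M}$ be a natural transformation. As $G$ takes
values in $\M$, we may form the pushout in $\Cat(\X,\A)$
$$
\xymatrix@C=5em{
EG\ar[r]^{F\eps\,\circ\,\phi G}\ar[d]_{E\eps}&F\ar[d]^{q}\\
E\ar[r]^{u}&Q\,.}
$$
At a model $Y$, the top arrow is $\phi_Y\circ E(\eps_Y)$, by the
naturality of $\phi$, and $E(\eps_Y)$ is an epimorphism. Hence a pair of
maps $a:EY\lra T$, $b:FY\lra T$ makes the square commute if and only if
$a=b\circ\phi_Y$. This means that $FY$, with the maps $\phi_Y$ and $\id$,
is a pushout. Therefore $q_Y$ is invertible and $u_Y=q_Y\circ\phi_Y$.

By hypothesis $u=q\psi$ for some $\psi:E\lra F$. Cancelling $q_Y$, we
obtain $\psi_Y=\phi_Y$ for every model $Y$.
\end{proof}

\subsection{The acyclic models theorem}

\begin{nada}\label{setting}
Let $\Sc$ be a class of morphisms of $\Cat(\X,\Ch(\A))=\Ch(\Cat(\X,\A))$
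such that $sG\in\Sc$ for all $s\in\Sc$. Let $\W$ be the class of those $w$
with $wG\in\Sc$. A functor $L:\X\lra\Ch(\A)$ is \emph{$G$-acyclic} if
$\tau_L\in\W$.
\end{nada}

\begin{theorem}[Acyclic models theorem]\label{acyclic}
Suppose that the morphisms of $\Sc$ induce isomorphisms on $H_0$. Let
$K,L:\X\lra\Ch(\A)$ be functors, with $K$ cofibrant and $L$ $G$-acyclic.
Then the map
$$
[K,L]\lra\Nat(H_0K_{|\M},H_0L_{|\M}),\qquad f\mapsto (H_0f)_{|\M},
$$
is bijective.
\end{theorem}

\begin{proof}
Put $E=H_0K$ and $F=H_0L$. The map in question is the composite
$$
[K,L]\xrightarrow{\ \tau_{L*}\ }[K,F]\xrightarrow{\ H_0\ }\Nat(E,F)
\lra\Nat(E_{|\M},F_{|\M}).
$$
The first arrow is bijective because $K$ is cofibrant and $\tau_L\in\W$,
and the second by Lemma \ref{degreezero}.

For the third, let $q:F\lra Q$ be a morphism of $\Cat(\X,\A)$ which is
invertible on the models. Then $qG$ is an isomorphism, so $q\in\W$ and
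$q_*:[K,F]\lra[K,Q]$ is bijective. By Lemma \ref{degreezero}, so is
$q_*:\Nat(E,F)\lra\Nat(E,Q)$, and Lemma \ref{pushout} applies.
\end{proof}

\begin{remark}
Theorem 6.2.16 of \cite{GNPR} is the case in which $\Sc$ is summable,
consists of quasi-isomorphisms, and is \emph{adaptable}. The last condition
asks for a class $\Sc_\M$ in $\Cat(\M,\Ch(\A))$ which contains the
restrictions of the morphisms of $\Sc$, and is sent into $\Sc$ by the
functor $B'N=\Tot(NG^{\bullet+1})$.

The target of the map is written there as $[H_0K_{|\M},H_0L_{|\M}]$. It is
the same set whether we read it as natural transformations or as morphisms
in the localisation at $\Sc_\M$. Indeed, if $Y$ is a model and $\theta$ is
a section of $\eps_Y$, then $G^2Y\rightrightarrows GY\lra Y$ is a
coequaliser in $\M$, split by $\theta$ and $G\theta$. Every functor
preserves it, so $(H_0B'N)_{|\M}\cong H_0N$, naturally in $N$. Hence the
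morphisms of $\Sc_\M$ induce isomorphisms on $H_0$, and Lemma
\ref{degreezero} identifies the two sets.
\end{remark}

\begin{remark}
Summability is thus needed only to produce cofibrant objects. When $\Sc$
is summable, Theorem \ref{cotriple} applies to the additive cotriple
$K\mapsto KG$ on $\Cat(\X,\A)$. It shows that Theorem \ref{acyclic} holds
for every $K$ with $e_K\in\Sc$, and in particular under the hypothesis of
\cite{BB} that each $K_n\eps:K_nG\lra K_n$ has a natural section.
\end{remark}

\end{document}
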